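# Sharp flux bounds for magnetic Neumann eigenvalues, and the failure of Pólya's inequality at zero field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let Φ be the total absolute flux of a magnetic potential on a planar domain Ω, with the flux through each hole counted by its distance to the integers. We prove that the magnetic Neumann ground state satisfies λ₁|Ω| < 4πΦ, and that 4π is optimal, even for zero magnetic field. We extend Kröger's inequality to arbitrary magnetic potentials, with optimal coefficients of both the eigenvalue index and the flux. For Φ ≤ 1/2 we determine the maximizers of λ₁|Ω| among all domains and all fields. Finally, we show that Pólya's inequality for Dirichlet eigenvalues fails for Aharonov–Bohm operators with many poles, on every bounded domain.

## 1. Introduction

### Setting

Let $\Omega=\widehat\Omega\setminus(K_1\cup\dots\cup K_n)$, $n\ge0$, where $\widehat\Omega\subset\mathbb R^2$ is a bounded, smooth, simply connected domain. The holes $K_j\subset\widehat\Omega$ are disjoint. Each is either a point (a *pole*) or the closure of a smooth simply connected domain.

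Let $A\in C^1(\Omega;\mathbb R^2)$ have bounded field $B=\operatorname{curl}A$. The flux through $K_j$ is
$$\Phi_j=\frac1{2\pi}\Big(\oint_{\partial U_j}A-\int_{U_j\cap\Omega}B\Big),$$
where $U_j$ is a small smooth neighbourhood of $K_j$. The **total absolute flux** is
$$\Phi=\frac1{2\pi}\int_\Omega|B|+\sum_{j=1}^n\operatorname{dist}(\Phi_j,\mathbb Z).$$

The magnetic Neumann Laplacian is defined by the form
$$q_A(u)=\int_\Omega|\nabla u-iAu|^2$$
on all $u\in L^2(\Omega)\cap H^1_{\rm loc}(\Omega)$ of finite energy. By the diamagnetic and Sobolev inequalities the form domain embeds in $L^4$. Together with the local Rellich theorem, this shows that the spectrum is discrete. We write it as $\lambda_1\le\lambda_2\le\cdots$.

If $\Phi=0$, the operator is gauge equivalent to the ordinary Neumann Laplacian. We assume $\Phi>0$.

### Previous results

* For $B=0$, Colbois and Savo [CS] proved $\lambda_1|\Omega|\le544\pi n$ and showed that linear growth in $n$ occurs. Their bound does not involve the fluxes.
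* For a single pole of flux $\nu\in(0,\frac12]$, Colbois, Provenzano and Savo [CPS] proved the sharp inequality $\lambda_1|\Omega|\le\pi (j'_{\nu,1})^2$, where $j'_{\nu,1}$ is the first positive zero of $J_\nu'$. Michetti, Provenzano and Savo [MPS] treated simply connected surfaces with one pole, or two in the closed case.
* Colbois, Léna, Provenzano and Savo [CLPS1] proved $\lambda_1<|B|$ for constant fields, and $\lambda_1<\sup|B|$ on simply connected domains. The bounds of [CEIS] for general potentials involve $L^2$ norms, which diverge when the flux concentrates.
* For $A=0$, Kröger [K] proved $\frac1k\sum_{j\le k}\lambda_j\le2\pi k/|\Omega|$ and $\lambda_{k+1}\le8\pi k/|\Omega|$.
* Pólya's inequality $\lambda_k^D\ge4\pi k/|\Omega|$ for Dirichlet eigenvalues fails for constant nonzero fields [FLW]. For zero field, the evidence has been in its favour. Frank and Hansson [FH] found numerical support for one pole. It was proved for a centred pole in the disk by Filonov, Levitin, Polterovich and Sher [FLPS], and for Aharonov–Bohm annuli in the preprint [L].

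### New results

**Theorem 1.** *For every $(\Omega,A)$ as above,*
$$\lambda_1|\Omega|<4\pi\Phi. \tag{1}$$
*Moreover, for every $k\ge1$,*
$$\frac1k\sum_{j=1}^k\lambda_j\le\frac{2\pi}{|\Omega|}\Big(k+2\sqrt{k\Phi}+2\Phi\Big),\qquad \lambda_{k+1}\le\frac{8\pi}{|\Omega|}\Big(k+\sqrt{2k\Phi}+\Phi\Big). \tag{2}$$

No assumption is made on the signs of $B$ or of the fluxes. For closed potentials, (1) gives
$$\lambda_1|\Omega|<4\pi\sum_j\operatorname{dist}(\Phi_j,\mathbb Z)\le2\pi n .$$
Thus the total flux controls the ground state, however many holes there are. On simply connected domains, (1) says that $\lambda_1$ is less than twice the mean of $|B|$.

For small flux we solve the isoperimetric problem exactly.

**Theorem 2.** *For every $(\Omega,A)$ as above,*
$$\lambda_1|\Omega|\le\pi(j'_{\Phi,1})^2 .$$
*Equality holds if and only if $\Omega$ is a disk minus finitely many points, $B=0$, and the only non-integral flux is at the centre. In particular, the bound is attained for every $\Phi\in(0,\frac12]$.*

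For large flux, (1) is asymptotically exact.

**Theorem 3.** *For every $\delta>0$ there are pairs $(\Omega,A)$ with $\Phi$ arbitrarily large and $\lambda_1|\Omega|>(4\pi-\delta)\Phi$. They exist in each of the following classes:*

1. *smooth domains with closed potentials;*
2. *smooth simply connected domains with smooth fields $B\ge0$.*

So in the first inequality of (2), the coefficient of $\Phi$ is optimal by Theorem 3, and the coefficient of $k$ is optimal by Weyl's law.

The examples in Theorem 3 are built from lattices of weak poles. A finer analysis of these lattices gives the last result.

**Theorem 4.** *There is $\nu_0>0$ with the following property. Let $0<\nu\le\nu_0$, and let $O\subset\mathbb R^2$ be any nonempty bounded open set. Let $A$ be a closed potential on $\mathbb R^2\setminus\ell\mathbb Z^2$ with flux $\nu$ at each lattice point. Let $\lambda_k^D$ be the eigenvalues of the closure of $q_A$ on $C_c^\infty(O\setminus\ell\mathbb Z^2)$. Then for every sufficiently small $\ell$ there is $k$ such that*
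$$\lambda_k^D\le\Big(1-\frac{\nu^2}{7}\Big)\frac{4\pi k}{|O|}.$$

Only finitely many poles affect this operator, and it is locally gauge equivalent to the ordinary Laplacian. The theorem applies to the disk and to the square, where the non-magnetic Pólya inequality holds.

### Method

A duality lemma (Section 2) lets us replace $A$ by any vector field whose divergence dominates the absolute flux. We construct such fields from a solution of the abelian Higgs vortex equation.

Several ingredients are classical:

* the Aharonov–Casher factorization [AC];
* the use of an auxiliary field, as in Vafa–Witten [VW];
* averaging over trial states [K, CLPS1];
* the existence theory for the vortex equation [KW, Br];
* the level-set method [T], used for magnetic problems in [CLPS2, MPS].

Inequality (1) is akin to the Onishi–Fu bound on topological gaps in periodic systems [OF].

## 2. A domination lemma

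Write $\nabla^\perp=(-\partial_2,\partial_1)$. Choose $p_j\in K_j$, in the interior if $K_j$ is not a point. After subtracting integer multiples of $\nabla\arg(x-p_j)$ from $A$, we may assume $\Phi_j=\nu_j\in[-\frac12,\frac12]$. Set
$$\mu=B1_\Omega\,dx+2\pi\sum_j\nu_j\delta_{p_j},\qquad\sigma=|\mu|,$$
so that $\sigma$ has total mass $2\pi\Phi$.

Let $\mathcal T$ be the space of real $\varphi\in C_c^\infty(\widehat\Omega)$ that are constant near each $K_j$. For such $\varphi$, the gradient has compact support in $\Omega$, and Stokes' theorem gives
$$-\int_\Omega A\cdot\nabla^\perp\varphi=\int\varphi\,d\mu. \tag{3}$$

**Lemma 5.** *Suppose $X\in L^\infty_{\rm loc}(\Omega;\mathbb R^2)$ satisfies*
$$-\int_\Omega X\cdot\nabla\varphi\ge\int\varphi\,d\sigma\qquad\text{for all }0\le\varphi\in\mathcal T .$$
*Then there is a real $\theta\in W^{1,\infty}_{\rm loc}(\Omega)$ with $|A-\nabla\theta|\le|X|$ almost everywhere. Consequently, for real $f\in H^1_{\rm loc}(\Omega)$,*
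$$q_A(fe^{i\theta})\le\int_\Omega\big(|\nabla f|^2+|X|^2f^2\big).$$

*Proof.* Given $\varphi\in\mathcal T$, apply the hypothesis to $\sqrt{\varphi^2+\varepsilon^2}-\varepsilon\in\mathcal T$ and let $\varepsilon\to0$. This gives
$$\Big|\int\varphi\,d\mu\Big|\le\int|\varphi|\,d\sigma\le\int_\Omega|X||\nabla\varphi| .$$
So $|X|\nabla^\perp\varphi\mapsto\int\varphi\,d\mu$ is a well-defined functional of norm at most $1$ on a subspace of $L^1(\Omega;\mathbb R^2)$. By Hahn–Banach it is represented by a field $Z$ with $|Z|\le1$. Then $A'=-|X|Z$ satisfies (3), and $|A'|\le|X|$.

We now have $\int(A-A')\cdot\nabla^\perp\varphi=0$ for all $\varphi\in\mathcal T$. In particular $A-A'$ is curl free in $\Omega$, so
$$A-A'=\nabla\theta+\sum_j c_j\nabla\arg(x-p_j)$$
with $\theta\in W^{1,\infty}_{\rm loc}(\Omega)$. Testing with a $\varphi$ equal to $1$ near $K_j$ and to $0$ near the other holes gives $c_j=0$. ∎

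## 3. Proof of Theorem 1

Fix a disk $\mathcal B$ containing the closure of $\widehat\Omega$, and put $b=2\pi\Phi/|\Omega|$. We use solutions of
$$\Delta\psi=\sigma-\omega\ \text{ in }\mathcal B,\qquad\partial_n\psi=0\ \text{ on }\partial\mathcal B, \tag{4}$$
with $\psi-\sum_j|\nu_j|\log|x-p_j|\in C^1(\overline{\mathcal B})$. Write $M=\int_\Omega e^{2\psi}$.

**Lemma 6.**

*(a) Problem (4) has a solution with $\omega=b1_\Omega$.*

*(b) For each $\beta>b$, it has a solution with $\omega=\beta(1-e^{2\psi})1_\Omega$. This solution satisfies $\psi\le0$ in $\Omega$ and $M=|\Omega|(1-b/\beta)$.*

*In both cases,*
$$2\int_{\mathcal B}e^{2\psi}|\nabla\psi|^2\le bM. \tag{5}$$

*Proof.* (a) The right side of (4) has total mass zero and is bounded apart from the point masses. So the linear Neumann problem has a solution $\psi_0$ of the stated regularity.

(b) On $H^1(\mathcal B)$ consider the convex, lower semicontinuous functional
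$$I(v)=\int_{\mathcal B}|\nabla v|^2+\int_\Omega\big(\beta e^{2\psi_0+2v}-2(\beta-b)v\big).$$
Let $\bar v$ be the mean of $v$ over $\Omega$. By Jensen's inequality, the second integral is at least $ce^{2\bar v}-2(\beta-b)|\Omega|\bar v$ with $c>0$. By Poincaré's inequality, $I$ is therefore coercive, and it has a minimizer $v$.

Trudinger's inequality gives $e^{2v}\in L^p$ for all $p<\infty$. Elliptic regularity for the Euler–Lagrange equation then gives $v\in W^{2,p}(\mathcal B)$ for all $p<\infty$. The function $\psi=\psi_0+v$ solves (4).

Testing (4) with $\psi_+$ gives
$$\int|\nabla\psi_+|^2+\int\psi_+\,d\sigma+\beta\int_\Omega\psi_+(e^{2\psi}-1)=0,$$
so $\psi\le0$ in $\Omega$. Testing with $1$ gives $b|\Omega|=\beta(|\Omega|-M)$.

To prove (5), test (4) with the Lipschitz function $(e^{2\psi}-\varepsilon)_+$ and let $\varepsilon\to0$. Since $\sigma\ge0$,
$$2\int_{\mathcal B} e^{2\psi}|\nabla\psi|^2\le\int\omega e^{2\psi}.$$
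In case (a) the right side is $bM$. In case (b), Cauchy–Schwarz gives
$$\int\omega e^{2\psi}=\beta\Big(M-\int_\Omega e^{4\psi}\Big)\le\beta M\Big(1-\frac M{|\Omega|}\Big)=bM.\qquad∎$$

**Trial functions.** Take either solution from Lemma 6, with $\beta=b$ in case (a). In both cases $\omega\le\beta$. For $c\in\mathbb R^2$ set
$$f_c=\sqrt{\frac\beta{2\pi}}\;e^{\psi-\beta|x-c|^2/4},\qquad X_c=\nabla\psi+\frac\beta2(x-c).$$
Then $\operatorname{div}X_c=\sigma-\omega+\beta\ge\sigma$ in $\mathcal B$. Lemma 5 provides $u_c$ with $|u_c|=f_c$ and
$$q_A(u_c)\le E_c:=\int_\Omega\big(|\nabla f_c|^2+|X_c|^2f_c^2\big).$$
Since $\nabla f_c=f_c\big(\nabla\psi-\frac\beta2(x-c)\big)$, the cross terms cancel:
$$E_c=\int_\Omega f_c^2\Big(2|\nabla\psi|^2+\frac{\beta^2}2|x-c|^2\Big).$$
Integrating the Gaussian in $c$ and using (5), we obtain
$$\int_{\mathbb R^2}f_c(x)^2\,dc=e^{2\psi(x)},\qquad\int_{\mathbb R^2}E_c\,dc=\int_\Omega e^{2\psi}\big(2|\nabla\psi|^2+\beta\big)\le(b+\beta)M. \tag{6}$$
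Only $f_c$ and $E_c$ will be integrated in $c$, so no measurable choice of $u_c$ is needed.

**Proof of (1).** In case (a), (6) gives $\int(E_c-2b\|f_c\|^2)\,dc\le0$, with norms in $L^2(\Omega)$.

Suppose $\lambda_1\ge2b$. Since $E_c\ge q_A(u_c)\ge\lambda_1\|f_c\|^2$, almost every $u_c$ is then a ground state. The ground eigenspace is finite dimensional, so the corresponding functions $|u_c|^2=f_c^2$ span a finite-dimensional space. This is impossible, because Gaussians with distinct centres are linearly independent on any open set. Hence $\lambda_1<2b$, which is (1).

**Proof of (2).** Use case (b). Let $\phi_j$ be orthonormal eigenfunctions and let $\Lambda\in\mathbb R$. Every $u$ in the form domain satisfies
$$\sum_j(\Lambda-\lambda_j)_+|\langle\phi_j,u\rangle|^2\ge\Lambda\|u\|^2-q_A(u).$$
Insert $u=e^{i\xi\cdot x}u_c$. Its energy is $q_A(u_c)+|\xi|^2\|f_c\|^2$ plus a term linear in $\xi$. Integrate over $|\xi|<R$ with measure $d\xi/4\pi^2$, and bound the left side by Plancherel's theorem:
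$$\sum_j(\Lambda-\lambda_j)_+\int_\Omega f_c^2|\phi_j|^2\ge\frac{R^2}{4\pi}\Big[\Big(\Lambda-\frac{R^2}2\Big)\|f_c\|^2-E_c\Big].$$
Now integrate in $c$. By (6) and $e^{2\psi}\le1$,
$$\sum_j(\Lambda-\lambda_j)_+\ge\frac{R^2M}{4\pi}\Big(\Lambda-\frac{R^2}2-\beta-b\Big).$$

Given $s>0$, put $a=2\pi s/|\Omega|$. Choose $\beta=b+\sqrt{ab}$, and choose $R$ so that $R^2M=4\pi s$. Then
$$\frac{R^2}2=\frac{a\beta}{\beta-b}=a+\sqrt{ab},$$
and therefore
$$\sum_j(\Lambda-\lambda_j)_+\ge s\Big(\Lambda-\frac{2\pi}{|\Omega|}\big(s+2\sqrt{s\Phi}+2\Phi\big)\Big). \tag{7}$$
Taking $\Lambda=\lambda_k$ and $s=k$ gives the first inequality in (2). For the second, take $\Lambda=\lambda_{k+1}$ and $s=2k$, and bound the left side of (7) by $k\lambda_{k+1}$. ∎

## 4. Proof of Theorem 2

Scale so that $|\Omega|=\pi$. Let $\mathcal H$ be the subspace of $H_0^1(\widehat\Omega)$ of functions constant on each hole that is not a point. There is a function $\psi$, vanishing on $\partial\widehat\Omega$ and constant on each such hole, with
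$$-\int\nabla\psi\cdot\nabla\varphi=\int\varphi\,d\sigma\qquad\text{for all Lipschitz }\varphi\in\mathcal H. \tag{8}$$
To construct it, subtract a cut-off copy of $|\nu_j|\log|x-p_j|$ at each pole and apply the Riesz representation theorem in $\mathcal H$. By elliptic regularity, $\psi$ is the sum of these logarithmic terms and a Lipschitz function. Testing (8) with $\psi_+$ shows that $\psi\le0$.

**Energy between level sets.** Let $g\ge0$ be bounded, piecewise continuous and compactly supported in $(-\infty,0]$. Testing (8) with $\varphi=\int_\psi^0g$ gives
$$\int_\Omega g(\psi)|\nabla\psi|^2\le2\pi\Phi\int_{-\infty}^0g. \tag{9}$$
Monotone convergence removes the support condition.

**Area of level sets.** Let $m(t)=|\{x\in\Omega:\psi<t\}|$, and let $P(t)$ be the perimeter of $\{x\in\widehat\Omega:\psi<t\}$. Let $t<t+h\le0$. Apply in turn the isoperimetric inequality, the coarea formula, and Cauchy–Schwarz with (9). Since $\nabla\psi=0$ almost everywhere in the holes, this gives
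$$h\sqrt{4\pi m(t)}\le\int_t^{t+h}P=\int_{\{t\le\psi<t+h\}}|\nabla\psi|\le\sqrt{2\pi\Phi h\,\big(m(t+h)-m(t)\big)}. \tag{10}$$
Thus $m(t+h)\ge(1+2h/\Phi)\,m(t)$. Iterating with $h=|t|/N$ and letting $N\to\infty$, we get
$$m(t)\le\pi e^{2t/\Phi}. \tag{11}$$

**The trial function.** Put $\kappa=j'_{\Phi,1}$, $J(r)=J_\Phi(\kappa r)$ and $F(t)=J(e^{t/\Phi})$. Then $F(-\infty)=0$, and $F,F'>0$ on $(-\infty,0)$.

By (8), Lemma 5 applies with $X=\nabla\psi$. Together with (9), it yields $u$ with $|u|=F(\psi)$ and
$$q_A(u)\le2\pi\Phi\int_{-\infty}^0(F'^2+F^2)\,dt=2\pi\int_0^1\Big(J'^2+\frac{\Phi^2}{r^2}J^2\Big)r\,dr=2\pi\kappa^2\int_0^1J^2r\,dr .$$
The last step uses Bessel's equation and $J'(1)=0$. By (11),
$$\|u\|^2=\int_{-\infty}^0(F^2)'\,\big(\pi-m(t)\big)\,dt\ge\pi\int_{-\infty}^0(F^2)'\,\big(1-e^{2t/\Phi}\big)\,dt=2\pi\int_0^1J^2r\,dr .$$
Hence $\lambda_1\le\kappa^2$.

**Equality.** Equality forces $m(t)=\pi e^{2t/\Phi}$ for all $t<0$. As $t\to-\infty$, $m(t)$ is comparable to $\sum e^{2t/|\nu_j|}$, summed over the poles with $\nu_j\ne0$. So one pole $p$ has $|\nu_j|=\Phi$. It follows that $B=0$ and that all other $\nu_j$ vanish.

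Letting $h\to0$ in (10) gives $P(t)^2\le2\pi\Phi\, m'(t)=4\pi m(t)$ for almost every $t$. By the equality case of the isoperimetric inequality, these sublevel sets are, up to null sets, disks contained in $\Omega$. They are nested and their areas tend to $|\Omega|$. So $\widehat\Omega$ is a unit disk and all holes are points.

Centre this disk at $0$. Then $\psi=\Phi\log\big|\frac{z-p}{1-\bar pz}\big|$, so $m(t)\sim\pi(1-|p|^2)^2e^{2t/\Phi}$ as $t\to-\infty$. Thus $p=0$.

Conversely, poles of integral flux are removable, and separation of variables gives $\lambda_1=\kappa^2$ for the centrally punctured unit disk (see [CPS]). ∎

## 5. Proof of Theorem 3

Let $D_A=(\partial_1-iA_1)-i(\partial_2-iA_2)$. For compactly supported $u$ vanishing near any poles, integration by parts gives
$$\|D_Au\|^2=q_A(u)+\int B|u|^2,\qquad\|D_A^*u\|^2=q_A(u)-\int B|u|^2. \tag{12}$$
A direct computation gives
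$$D_{A+\nabla^\perp\psi}=e^{\psi}D_Ae^{-\psi}. \tag{13}$$

We also use the Hardy inequality of [LW]. If $A$ is closed with flux $\nu\in(0,\frac12]$ on a circular annulus $\mathcal A$ centred at $p$, expansion in angular modes gives
$$\int_{\mathcal A}|\nabla u-iAu|^2\ge\nu^2\int_{\mathcal A}\frac{|u|^2}{|x-p|^2}. \tag{14}$$
In particular, a function of finite energy can be approximated in form norm by functions vanishing near such poles.

Below, $C$ denotes absolute constants.

**Lemma 7.** *Let $A$ be closed on $\mathbb R^2\setminus\mathbb Z^2$, with flux $\nu_m$ at $m\in\mathbb Z^2$, where $0<\nu\le\nu_m\le\varepsilon\le\frac14$. Then every $u\in L^2$ of bounded support and finite energy satisfies*
$$q_A(u)\ge4\pi\nu(1-C\varepsilon)\|u\|^2 .$$

*Proof.* We may assume $u\in C_c^\infty(\mathbb R^2\setminus\mathbb Z^2)$.

*Step 1: spreading each flux over its cell.* Let $Q=[-\frac12,\frac12]^2$ and
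$$g(x)=\log|x|-\int_Q\log|x-y|\,dy.$$
The complex moments of $Q$ of orders $1,2,3$ vanish, so $g(x)=O(|x|^{-4})$ at infinity. For a suitable absolute constant $C_0$, the function $\psi=\sum_m\nu_mg(\cdot-m)-C_0\varepsilon$ therefore satisfies
$$0\le-\psi\le\varepsilon\big(C+\log(1/\rho)\big),\qquad\rho=\operatorname{dist}(\cdot,\mathbb Z^2).$$
Since $e^{-\psi}-1\le|\psi|e^{|\psi|}$ and $\varepsilon\le\frac14$, it follows that
$$\sup_m\|e^{-\psi}-1\|_{L^4(m+Q)}\le C\varepsilon. \tag{15}$$

Let $B_0=2\pi\nu_m$ on $m+Q$, so that $\Delta\psi=2\pi\sum_m\nu_m\delta_m-B_0$. Choose $U$ with $\Delta U=B_0$, and put $A_0=\nabla^\perp U$ and $D=D_{A_0}$. After a gauge change, $A=A_0+\nabla^\perp\psi$. With $v=e^{-\psi}u$, (12) and (13) give
$$Dv=e^{-\psi}D_Au,\qquad\|D_Au\|^2=q_A(u),\qquad\|u\|\le\|v\| .$$

*Step 2: duality.* By (12), $\|Dy\|^2\ge2\int B_0|y|^2\ge4\pi\nu\|y\|^2$ for compactly supported $y$. So the Friedrichs operator $D^*D$ is invertible. Set $w=D(D^*D)^{-1}v$. Then
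$$D^*w=v,\qquad\|w\|\le N:=\frac{\|v\|}{\sqrt{4\pi\nu}} .$$
By ellipticity, $w\in H^1_{\rm loc}$. Applying (12) to cut-offs of $w$ gives
$$q_{A_0}(w)\le\|v\|^2+2\pi\varepsilon\|w\|^2\le CN^2.$$
The diamagnetic inequality now gives $\||w|\|_{H^1}\le CN$. By (15) and the Hölder and Sobolev inequalities on each cell, $\|(e^{-\psi}-1)w\|\le C\varepsilon N$. Therefore
$$\|v\|^2=\langle w,Dv\rangle=\langle e^{-\psi}w,D_Au\rangle\le(1+C\varepsilon)N\sqrt{q_A(u)} .$$
Hence $4\pi\nu\|u\|^2\le4\pi\nu\|v\|^2\le(1+C\varepsilon)^2q_A(u)$. ∎

**Suppressing boundary states.** To pass to Neumann conditions, we surround the lattice by a thin collar of stronger poles.

Fix a small $\varepsilon>0$. Let $S_L$ be an open square made of $L^2$ cells $m+Q$, with its four corners smoothly rounded in a fixed way within distance $\frac14$ of the vertices. Put a pole at the centre of each cell, and call the punctured domain $\Omega_L$.

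Let $c(\varepsilon)$ be the smaller of the first Neumann eigenvalues of a square cell and of a rounded cell, each with central flux $\varepsilon$. It is positive by (14). Fix $\nu\in(0,\varepsilon]$ with $4\pi\nu\le c(\varepsilon)$. Give flux $\varepsilon$ to the poles in the outer $\lfloor\sqrt L\rfloor$ layers of cells (the collar), and flux $\nu$ to all other lattice points.

Choose smooth $\chi_0,\chi_1$ on $S_L$ with $\chi_0^2+\chi_1^2=1$ and $|\nabla\chi_i|\le C/\sqrt L$, such that $\chi_0$ has compact support in $S_L$ and $\chi_1$ vanishes outside the collar. Then
$$q_A(u)=q_A(\chi_0u)+q_A(\chi_1u)-\int\big(|\nabla\chi_0|^2+|\nabla\chi_1|^2\big)|u|^2 .$$
Apply Lemma 7 to $\chi_0u$, and the bound $c(\varepsilon)$ to $\chi_1u$ on each collar cell. This gives
$$\lambda_1(\Omega_L)\ge4\pi\nu(1-C\varepsilon)-C/L .$$
Also $|\Omega_L|\ge L^2-1$ and $\nu L^2\le\Phi\le\nu L^2+4\varepsilon L^{3/2}$. Thus $\Phi\to\infty$ and
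$$\liminf_{L\to\infty}\frac{\lambda_1(\Omega_L)|\Omega_L|}{\Phi}\ge4\pi(1-C\varepsilon).$$
Since $\varepsilon$ is arbitrary, $4\pi$ is optimal for punctured domains. It remains to regularize, with $L$ fixed.

**Class 1.** Remove closed disks of radius $\eta$ about the poles, obtaining a smooth domain $\Omega_{L,\eta}$ with the same $\Phi$. Its normalized ground states $u_\eta$ have bounded energy by (1). By (14), their mass within distance $r$ of the poles is $O(r^2)$, uniformly in $\eta$.

By Rellich's theorem, any sequence $\eta\to0$ therefore has a subsequence along which $u_\eta$ converges in $L^2$, and weakly in $H^1_{\rm loc}(\Omega_L)$, to a function of norm $1$. Lower semicontinuity gives
$$\liminf_{\eta\to0}\lambda_1(\Omega_{L,\eta})\ge\lambda_1(\Omega_L).$$

**Class 2.** On $S_L$, replace each pole by a smooth nonnegative field of the same flux, supported in the disk of radius $\eta$. Again $\Phi$ is unchanged. A normalized ground state $u$ is bounded in $L^4$ uniformly in $\eta$, by (1) and the diamagnetic inequality. So its mass in the small disks is $O(\eta)$. Restricting $u$ to $\Omega_{L,\eta}$ gives
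$$\lambda_1(S_L)\ge\big(1-O(\eta)\big)\lambda_1(\Omega_{L,\eta}).\qquad∎$$

## 6. Proof of Theorem 4

We first work with the lattice $\mathbb Z^2$. We construct almost $\nu$ trial states per unit area, all with energy strictly below $4\pi\nu$.

Let $\langle\cdot\rangle$ denote the mean over a period cell. Let $G$ be the periodic function with
$$\Delta G=2\pi\Big(\sum_{m\in\mathbb Z^2}\delta_m-1\Big),\qquad\langle G\rangle=0 .$$
Testing this equation with $\cos2\pi x_1$ gives $\langle G\cos2\pi x_1\rangle=-\frac1{2\pi}$.

Let $z$ be a complex coordinate centred at an arbitrary point. All estimates below are uniform in this point. Put
$$\beta=2\pi\nu,\qquad A_0=\nabla^\perp\big(\beta|z|^2/4\big),\qquad D=D_{A_0},\qquad W=e^{2\nu G}.$$
The weight $W$ is bounded. Up to gauge, $A=A_0+\nu\nabla^\perp G$.

For $v\in C_c^\infty(\mathbb R^2)$, the function $u=e^{\nu G}v$ is $O(r^\nu)$ at distance $r$ from a pole, and its magnetic gradient is $O(r^{\nu-1})$. So $u$ lies in the Dirichlet form domain of any open set containing its support. By (12) and (13),
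$$q_A(u)=\int W|Dv|^2,\qquad\|u\|^2=\int W|v|^2. \tag{16}$$

Let $\mathcal L$ be the space of finite linear combinations of the functions $s_m=z^me^{-\beta|z|^2/4}$, $m\ge0$. We have $D^*s=0$ for $s\in\mathcal L$, and $[D^*,D]=2\beta$. Hence $s,Ds,D^2s,\dots$ are mutually orthogonal, and
$$\|D^js\|^2=j!\,(2\beta)^j\|s\|^2. \tag{17}$$

**Step 1: averaging periodic coefficients.** Let $\beta\le1$, $s\in\mathcal L$ and $f,g\in\{s,Ds,D^2s\}$. For every periodic, locally integrable $F$,
$$\Big|\int F\bar fg-\langle F\rangle\int\bar fg\Big|\le C\nu^4\langle|F|\rangle\|s\|^2. \tag{18}$$

Indeed, derivatives of $\bar fg$ obey the Leibniz rule with covariant derivatives acting on $f$ and $g$. Covariant derivatives are linear combinations of $D$ and $D^*$. By (17), all derivatives of $\bar fg$ of order $8$ therefore have $L^1$ norm at most $C\beta^4\|s\|^2$.

So the Fourier transform of $\bar fg$ at $2\pi m$, $m\in\mathbb Z^2\setminus\{0\}$, is at most $C\nu^4|m|^{-8}\|s\|^2$ in modulus. By Poisson summation, the periodization of $\bar fg$ differs from the constant $\int\bar fg$ by at most $C\nu^4\|s\|^2$. This proves (18).

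**Step 2: a corrector that lowers the energy.** Put
$$\chi=\frac{\sin2\pi x_1}{\pi^2},\qquad h=\partial_1\chi=\frac2\pi\cos2\pi x_1,\qquad v_s=s+\nu\chi Ds .$$
Then $Dv_s=(1+\nu h)Ds+\nu\chi D^2s$.

We have $W=1+2\nu G+O(\nu^2)$ in $L^1$ of a cell. Also $\langle h\rangle=0$, $\langle Gh\rangle=-1/\pi^2$ and $\langle h^2\rangle=2/\pi^2$. Therefore
$$\langle W(1+\nu h)^2\rangle=\langle W\rangle+4\nu^2\langle Gh\rangle+\nu^2\langle h^2\rangle+O(\nu^3)=\langle W\rangle-\frac{2\nu^2}{\pi^2}+O(\nu^3).$$
By (17), (18) and orthogonality, uniformly in $s\in\mathcal L$,
$$\int W|Dv_s|^2=4\pi\nu\Big(\langle W\rangle-\frac{2\nu^2}{\pi^2}+O(\nu^3)\Big)\|s\|^2,$$
$$\int W|v_s|^2=\big(\langle W\rangle+O(\nu^3)\big)\|s\|^2 .$$
Now $\langle W\rangle=1+O(\nu^2)$ and $2/\pi^2>1/5$. So there is $\nu_0>0$ such that, for $\nu\le\nu_0$ and all $s\in\mathcal L$,
$$\int W|Dv_s|^2\le4\pi\nu\Big(1-\frac{\nu^2}5\Big)\int W|v_s|^2,\qquad\int W|v_s|^2\ge\frac12\|s\|^2. \tag{19}$$

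**Step 3: localization to a large disk.** Fix $\nu\le\nu_0$ and $\delta\in(0,1)$. Choose $\tau\in(0,1)$ with $\tau^2>1-\delta$. Let $\mathcal L_R$ be the span of the $s_m$ with $m<(1-\delta)\beta R^2/2$. Then
$$\dim\mathcal L_R\ge(1-\delta)\,\nu\,\pi R^2 .$$

Under the probability density $|s_m|^2/\|s_m\|^2$, the variable $\beta|z|^2/2$ has a Gamma distribution with mean and variance $m+1$. The $s_m$ are orthogonal on every circle centred at $z=0$. Chebyshev's inequality thus gives
$$\int_{|z|>\tau R}|s|^2=o(1)\|s\|^2\qquad(R\to\infty),$$
uniformly in $s\in\mathcal L_R$.

Choose a smooth $\eta$ with $0\le\eta\le1$, supported in $\{|z|<R\}$, equal to $1$ on $\{|z|\le\tau R\}$, and with $|\nabla\eta|=O(1/R)$. Put $\zeta=1-\eta$. Since $D^*s=0$, (12) gives
$$\|D(\zeta s)\|^2=\int\big(|\nabla\zeta|^2+2\beta\zeta^2\big)|s|^2=o(1)\|s\|^2 .$$
Thus $\|\zeta Ds\|=o(1)\|s\|$, and so $\|v_s-\eta v_s\|=o(1)\|s\|$. Also $|D(\eta v_s)|\le|Dv_s|+|\nabla\eta||v_s|$.

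Combine these estimates with (16) and (19). For large $R$, the map $s\mapsto e^{\nu G}\eta v_s$ is injective on $\mathcal L_R$, and every $u$ in its image satisfies
$$q_A(u)\le4\pi\nu\Big(1-\frac{\nu^2}6\Big)\|u\|^2. \tag{20}$$

**Step 4: filling the domain.** By Vitali's covering theorem, $O$ contains finitely many disjoint open disks of total area at least $(1-\delta)|O|$. Dilate by $1/\ell$. For small $\ell$, Step 3 applies in each dilated disk.

Transfer the resulting trial spaces to a common gauge, take their direct sum, and scale back. We obtain a trial space of dimension
$$k\ge(1-\delta)^2\,\nu\,|O|\,\ell^{-2}.$$
The disks are disjoint, so (20) and the min–max principle give
$$\lambda_k^D\le\frac{4\pi\nu}{\ell^2}\Big(1-\frac{\nu^2}6\Big)\le\frac{1-\nu^2/6}{(1-\delta)^2}\cdot\frac{4\pi k}{|O|}.$$
Choosing $\delta$ small enough proves the theorem. ∎

The trial functions can be approximated by functions vanishing near the poles. So Pólya's inequality still fails when the poles are replaced by sufficiently small Dirichlet holes, in which case the potential has no singularities.

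## 7. Remaining questions

We do not claim that the cross term $2\sqrt{k\Phi}$ in (2) is optimal.

If one records only the number of holes, the best constant $C$ in $\lambda_1|\Omega|\le Cn$ for closed potentials now satisfies
$$4.26<\pi(j'_{1/2,1})^2\le C\le2\pi<6.29 .$$
Its exact value is not determined here.

Theorem 4 leaves open the case of a single pole and the case of half-integer fluxes.
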